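\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal P}
\newcommand{\PO}{\mathcal{PO}}

\begin{document}

\title[Shadowing and Inverse Limits]{Shadowing and Inverse Limits: Short Proofs of Two Representation Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peng recently proved that a compact metric system with shadowing is a factor of
an inverse limit of shifts of finite type (SFTs) with surjective bonding maps.
We give a short proof. The extension is written down as a closed subsystem of a
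product having the original space as one coordinate, so that the factor map is
a projection. No convergence argument is needed, and all the surjectivity
statements follow from one inclusion between neighbourhoods.

We also give a short proof of Peng's theorem that a compact Hausdorff system
with shadowing is an inverse limit of metrizable factors with shadowing. Here a
closing-off argument replaces the construction of metrics.
\end{abstract}

\maketitle

\section{Introduction}

A dynamical system has the shadowing property if every sufficiently accurate
approximate orbit stays close to a true one. The property arose in hyperbolic
dynamics; see Bowen \cite{Bowen} and, for the general theory, Aoki and Hiraide
\cite{AH}. Its link with symbolic dynamics is due to Walters \cite{Walters}:
the subshifts with shadowing are exactly the shifts of finite type, or SFTs.

Good and Meddaugh \cite{GM} carried this link beyond subshifts by means of
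inverse limits. Their work rests on the following preservation theorem.

\begin{theorem}[{\cite[Theorem 8]{GM}}]\label{thm:GM8}
Shadowing passes to the limit of any inverse system of compact Hausdorff
dynamical systems that satisfies the Mittag-Leffler condition. In particular,
it passes to the limit when the bonding maps are surjective.
\end{theorem}

They went on to identify the zero-dimensional compact systems with shadowing as
the Mittag-Leffler inverse limits of SFTs \cite[Theorem 18]{GM}. Versions for
ultrametric spaces and for group actions appear in \cite{Darji} and
\cite{LCZ}. Without a restriction on dimension, they obtained the following.

\begin{theorem}[{\cite[Theorem 20]{GM}}]\label{thm:GM20}
A compact metric system with shadowing has an extension which is the limit of
an inverse sequence of SFTs.
\end{theorem}

This statement says nothing about the bonding maps, so it cannot be combined
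with Theorem \ref{thm:GM8}. The gap was closed by Peng \cite{Peng}, whose main
theorem is the following.

\begin{theoremA}
If a continuous self-map $f$ of a compact metric space $X$ has shadowing, then
$(X,f)$ is a factor of the limit of an inverse sequence of SFTs whose bonding
maps are all surjective.
\end{theoremA}

This is Theorem \ref{thm:A} below. The proof in \cite{Peng} builds the inverse
sequence from finite nets and shows that its bonding maps are onto. It then
produces the factor map as a limit of Cauchy sequences, and verifies in turn
that this map is equivariant, continuous and onto.

We work in the opposite direction. We start from a closed subsystem $Z$ of the
product of $X$ with a symbolic space. The map $Z\to X$ is a coordinate
projection, so its existence, continuity and equivariance need no proof. What
remains is to find the images of $Z$ under the coordinate projections. A single
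observation shows that $Z$ projects onto $X$ and onto each of a sequence of
SFTs. It then follows formally that these SFTs have surjective bonding maps and
that $Z$ is their inverse limit.

The same formal step also serves for the second theorem of \cite{Peng}.

\begin{theoremB}
Every compact Hausdorff system with shadowing is conjugate to the limit of an
inverse system whose terms are metrizable systems with shadowing and whose
bonding maps are factor maps.
\end{theoremB}

This is Theorem \ref{thm:B} below. We obtain the factors from countable sets of
continuous functions, without putting a metric on them.

Several ingredients are borrowed. Pseudo-orbit spaces, and the recovery of a
point from shrinking closed sets, are used in \cite{GM}. Two ideas in
Section~\ref{sec:metric} come from the proof of \cite[Theorem 3.1]{Peng}: to
stack pseudo-orbits of different scales as the rows of an array, and to extend
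an array by shadowing its last row. The recursive choice of witnesses for
shadowing in Section~\ref{sec:hausdorff} has a counterpart in
\cite[Lemma 4.2]{Peng}. We carry it out by the standard L\"owenheim--Skolem
closing-off method, familiar from the theory of inverse spectra \cite{Sh}. The
proofs of Theorems A and B below use no result of \cite{GM} or \cite{Peng}.

Throughout, $\omega=\{0,1,2,\dots\}$. A \emph{dynamical system} $(X,f)$ is a
nonempty compact Hausdorff space with a continuous self-map. A \emph{morphism}
is a continuous equivariant map. Surjective morphisms are \emph{factor maps},
and bijective ones are \emph{conjugacies}.

\subsection{Shadowing and Shifts of Finite Type}

Let $(X,f)$ be a dynamical system and $U$ a neighbourhood of the diagonal in
$X\times X$. A sequence $(x_i)_{i\in\omega}$ is a \emph{$U$-pseudo-orbit} if
$(f(x_i),x_{i+1})\in U$ for all $i$. It is \emph{$U$-shadowed} by $x$ if
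$(f^i(x),x_i)\in U$ for all $i$.

\begin{definition}
The system $(X,f)$ has \emph{shadowing} if for each neighbourhood $U$ of the
diagonal there is another, $V$, such that all $V$-pseudo-orbits are
$U$-shadowed.
\end{definition}

It suffices to let $U$ and $V$ range over a base of neighbourhoods of the
diagonal. The sets $\bigcup_{C\in\mathcal C}C\times C$, for finite open covers
$\mathcal C$, form such a base, and give the definition used in
\cite{GM,Peng}. In a compact metric space the sets
$\{(x,x'):d(x,x')<\varepsilon\}$ form another, and give the usual notions of
$\delta$-pseudo-orbit and $\varepsilon$-shadowing.

For a finite set $A$ and $R\subseteq A\times A$, the sequences
$(a_i)\in A^\omega$ with $(a_i,a_{i+1})\in R$ for all $i$ form a
\emph{one-step SFT} under the left shift $\sigma$. All our SFTs are of this
kind.

\subsection{Inverse Systems and Separating Families}

An \emph{inverse system} over a directed set $I$ consists of dynamical systems
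$Y_i$ and morphisms $p_i^j:Y_j\to Y_i$ for $i\le j$, called \emph{bonding
maps}, with $p_i^i=\mathrm{id}$ and $p_i^j\circ p_j^k=p_i^k$. Its \emph{limit}
$\varprojlim Y_i$ is the subsystem of $\prod_i Y_i$ formed by the points
$(y_i)$ with $p_i^j(y_j)=y_i$ whenever $i\le j$. The next lemma is standard.

\begin{lemma}\label{lem:limit}
Let $Z$ be a dynamical system, and let $\varphi_i:Z\to Y_i$ be factor maps
which together separate the points of $Z$ and satisfy
$p_i^j\circ\varphi_j=\varphi_i$ for $i\le j$. Then every $p_i^j$ is surjective,
and $Z$ is conjugate to $\varprojlim Y_i$.
\end{lemma}

\begin{proof}
The map $p_i^j$ is onto because $p_i^j\circ\varphi_j$ is. The morphism
$z\mapsto(\varphi_i(z))_i$ from $Z$ to $\varprojlim Y_i$ is injective by
hypothesis. It is surjective because, for $(y_i)\in\varprojlim Y_i$, the
nonempty compact sets $\varphi_i^{-1}(y_i)$ decrease along $I$ and so have a
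common point.
\end{proof}

\section{Revisiting the Pseudo-orbit Spaces}\label{sec:po}

In this section and the next, $(X,d)$ is a compact metric space and
$f:X\to X$ is a continuous map with shadowing. We apply the pseudo-orbit
construction of \cite{GM} to partitions into arbitrary sets, which need be
neither open nor closed.

\begin{definition}
For a partition $\cP$ of $X$ into finitely many nonempty sets, put
\[
\PO(\cP)=\{(P_i)\in\cP^\omega: f(P_i)\cap P_{i+1}\ne\varnothing
\text{ for all }i\}.
\]
We write $\cP[x]$ for the member of $\cP$ containing $x$, and call
$(\cP[f^i(x)])_{i\in\omega}$ the \emph{$\cP$-itinerary} of $x$.
\end{definition}

Thus $\PO(\cP)$ is a one-step SFT containing every itinerary. The itinerary
need not depend continuously on $x$, and this will not matter.

\begin{lemma}\label{lem:trace}
For each $r>0$ there is a finite partition $\cP$ of $X$ into nonempty sets of
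diameter at most $r$ with the following property: for every
$(P_i)\in\PO(\cP)$, some $x\in X$ satisfies $d(f^i(x),P_i)\le r$ for all $i$.
\end{lemma}

\begin{proof}
Take $0<\delta\le r$ such that all $\delta$-pseudo-orbits are $r$-shadowed. By
compactness, $X$ has a finite partition $\cP$ into nonempty sets of diameter
less than $\delta$. Given $(P_i)\in\PO(\cP)$, pick $x_i\in P_i$ with
$f(x_i)\in P_{i+1}$. Both $f(x_i)$ and $x_{i+1}$ lie in $P_{i+1}$, so $(x_i)$
is a $\delta$-pseudo-orbit. Let $x$ be a point that $r$-shadows it.
\end{proof}

\section{Surjective SFT Extensions of Metric Systems}\label{sec:metric}

We now join the pseudo-orbit spaces of a sequence of partitions to $X$ itself.
The partitions are not required to refine one another. Instead, we ask that
neighbourhoods of their members be nested.

\begin{theorem}\label{thm:A}
Let $(X,d)$ be a compact metric space and let $f:X\to X$ be continuous with
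shadowing. Then $(X,f)$ is a factor of the limit of an inverse sequence
$\{Y_N,p_N^{N+1}\}$ of one-step SFTs in which every $p_N^{N+1}$ is surjective.
\end{theorem}

\begin{proof}
Put $r_n=3^{-n}$ and $\cP_0=\{X\}$. For $n\ge1$, let $\cP_n$ be given by Lemma
\ref{lem:trace} with $r=r_n$. Say that $x$ \emph{traces} $(P_i)\in\PO(\cP_n)$
if $d(f^i(x),P_i)\le r_n$ for all $i$. Every element of $\PO(\cP_n)$ is traced
by some point, and every point traces its own itinerary.

For $P\in\cP_n$, let $B_n(P)$ be the closed set
$\{w\in X:d(w,P)\le 2r_n\}$. For any $z\in X$, all points of
$B_{n+1}(\cP_{n+1}[z])$ are within $3r_{n+1}=r_n$ of $z$. Hence
\begin{equation}\label{eq:nest}
d(z,P)\le r_n\quad\Longrightarrow\quad
z\in B_{n+1}(\cP_{n+1}[z])\subseteq B_n(P).
\end{equation}

Let $Y_N$ be the set of arrays $(P_i^n)_{n\le N,\,i\in\omega}$ whose $n$-th row
$(P_i^n)_{i\in\omega}$ belongs to $\PO(\cP_n)$ for each $n$, and whose columns
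are \emph{nested}:
\[
B_0(P_i^0)\supseteq B_1(P_i^1)\supseteq\dots\supseteq B_N(P_i^N)
\qquad(i\in\omega).
\]
This is a one-step SFT whose letters are the nested columns. Let
$p_N^{N+1}:Y_{N+1}\to Y_N$ erase the last row. Define
$Y_\infty\subseteq\prod_{n}\PO(\cP_n)$ in the same way, with a row for every
$n\in\omega$, and put
\[
Z=\bigl\{\bigl(x,(P_i^n)\bigr)\in X\times Y_\infty:
f^i(x)\in B_n(P_i^n)\text{ for all }n,i\bigr\}.
\]
Each defining condition is closed, so $Z$ is compact, and $Z$ is invariant
under $f\times\sigma$. The coordinate projections $\pi:Z\to X$ and
$\varphi_N:Z\to Y_N$ are morphisms, and
$p_N^{N+1}\circ\varphi_{N+1}=\varphi_N$.

\begin{claim}
If $x$ traces the last row of $y\in Y_N$, then some point of $Z$ projects to
both $x$ and $y$.
\end{claim}

Indeed, extend $y$ by taking the $\cP_n$-itinerary of $x$ as row $n$, for every
$n>N$. Then $x$ traces row $n$ for all $n\ge N$. So \eqref{eq:nest}, with
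$z=f^i(x)$, gives
\[
f^i(x)\in B_{n+1}(P_i^{n+1})\subseteq B_n(P_i^n)\qquad(n\ge N).
\]
Thus the whole $i$-th column is nested and each of its sets $B_n(P_i^n)$
contains $f^i(x)$. This proves the Claim.

The last row of any $y\in Y_N$ is traced by some point, so $\varphi_N$ is onto.
The unique element of $Y_0$ is traced by every point, so $\pi$ is onto.
Finally, the maps $\varphi_N$ separate the points of $Z$: together they
determine the array, and the array determines $x$, because $x\in B_n(P_0^n)$
and this set has diameter at most $5r_n$ for $n\ge1$. By Lemma
\ref{lem:limit}, the maps $p_N^{N+1}$ are surjective and $Z$ is conjugate to
$\varprojlim Y_N$. Since $\pi$ is a factor map, the proof is complete.
\end{proof}

As in \cite{Peng}, Walters' theorem and Theorem \ref{thm:GM8} show that
$\varprojlim Y_N$ has shadowing, which gives the following.

\begin{corollary}
A compact metric system with shadowing has a zero-dimensional compact metric
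extension with shadowing.
\end{corollary}

\section{Approximation by Metrizable Factors}\label{sec:hausdorff}

We pass to compact Hausdorff spaces. A countable set of continuous functions
that is closed under composition with $f$ defines a metrizable factor. To make
this factor inherit shadowing, we simply include in the set the functions that
witness shadowing.

\subsection{Neighbourhoods of the Diagonal}

Let $C(K)$ be the set of continuous real functions on a compact Hausdorff space
$K$. For finite $E\subseteq C(K)$ and an integer $k\ge1$, put
\[
W(E,k)=\{(x,x')\in K\times K:|u(x)-u(x')|<1/k\text{ for all }u\in E\}.
\]
If $F\subseteq C(K)$ separates points, then the sets $W(E,k)$ with
$E\subseteq F$ form a base of neighbourhoods of the diagonal. Indeed, their
closures are compact, are directed downwards, and intersect in the diagonal.

\subsection{Closing Off under Witnesses}

\begin{theorem}\label{thm:B}
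Let $(X,f)$ be a compact Hausdorff system with shadowing. Then $(X,f)$ is
conjugate to the limit of an inverse system of metrizable systems with
shadowing whose bonding maps are factor maps.
\end{theorem}

\begin{proof}
For each finite $E\subseteq C(X)$ and each $k\ge1$, fix a finite set
$s(E,k)\subseteq C(X)$ and an integer $l(E,k)\ge 1$ such that all
$W(s(E,k),l(E,k))$-pseudo-orbits are $W(E,k)$-shadowed. Call a countable set
$F\subseteq C(X)$ \emph{saturated} if
\begin{itemize}
\item[(a)] $u\circ f\in F$ for all $u\in F$;
\item[(b)] $s(E,k)\subseteq F$ for all finite $E\subseteq F$ and all $k\ge1$.
\end{itemize}
Any countable subset of $C(X)$ lies in a saturated one: adjoin the countably
many functions that (a) and (b) demand, repeat this $\omega$ times, and take
the union. Hence the saturated sets are directed by inclusion and cover $C(X)$.

For saturated $F$, let $\varphi_F(x)=(u(x))_{u\in F}$ and
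$X_F=\varphi_F(X)\subseteq\mathbb R^F$. This is a compact metrizable space. By
(a), the formula $f_F((t_u)_{u\in F})=(t_{u\circ f})_{u\in F}$ defines a
continuous self-map of $X_F$ for which $\varphi_F$ is a factor map. For
$F\subseteq F'$, restriction of coordinates is a morphism $X_{F'}\to X_F$
carrying $\varphi_{F'}$ to $\varphi_F$. The maps $\varphi_F$ separate points
because $C(X)$ does. By Lemma \ref{lem:limit}, $(X,f)$ is conjugate to
$\varprojlim(X_F,f_F)$, and the bonding maps are factor maps.

It remains to see that $f_F$ has shadowing. Regard each $u\in F$ also as a
coordinate function on $X_F$. For finite $E\subseteq F$, the resulting sets
$W_F(E,k)$ form a base of neighbourhoods of the diagonal of $X_F$, and
\[
(\varphi_F(x),\varphi_F(x'))\in W_F(E,k)\iff(x,x')\in W(E,k).
\]
Fix such $E$ and $k$, and put $E'=s(E,k)$ and $l=l(E,k)$. By (b),
$E'\subseteq F$. Given a $W_F(E',l)$-pseudo-orbit in $X_F$, choose any
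preimages of its terms. They form a $W(E',l)$-pseudo-orbit in $X$, which is
$W(E,k)$-shadowed by some $x$. Then $\varphi_F(x)$ $W_F(E,k)$-shadows the given
pseudo-orbit.
\end{proof}

\section{Final Comments}

\subsection{Comparison with the original proofs}

The proof of \cite[Theorem 3.1]{Peng} has the following steps, none of which is
needed above.
\begin{itemize}
\item It chooses a further sequence of scales from the uniform continuity of
$f$, and estimates the error made in rounding an orbit to a net. For a
partition, an itinerary lies in $\PO(\cP)$ by definition.
\item It sums a series to show that each column converges, passes to the limit
to obtain an orbit, and estimates the tails to prove that the limit map is
continuous. Here the orbit is part of the data and the factor map is a
projection.
\item It proves by two separate approximation arguments that the bonding maps
and the factor map are onto. Here both facts come from the Claim.
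\end{itemize}
The price of keeping $x$ as a coordinate is that the definition of $Z$ refers
to a true orbit, which is not visibly a condition of finite type. The Claim
says that this condition places no restriction on any finite set of rows.

The proof of \cite[Theorem 4.4]{Peng} applies the metrization theorem for
sequences of entourages, builds a weighted metric on each factor, and verifies
shadowing in that metric. It then proves a factorization result in order to
direct the factors. In Section~\ref{sec:hausdorff} the factors are directed by
inclusion, and pseudo-orbits lift with no loss of accuracy.

\subsection{Other actions}

The proof of Theorem \ref{thm:A} does not use the order of the time variable.
Let a monoid $G$ act by continuous maps on a compact metric space $X$. Suppose
that for each $\varepsilon>0$ there are $\delta>0$ and a finite $S\subseteq G$
such that, whenever $d(sx_g,x_{sg})<\delta$ for all $s\in S$ and $g\in G$, some
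$x$ satisfies $d(gx,x_g)<\varepsilon$ for all $g$. In the spirit of
\cite{LCZ}, replace $\PO(\cP)$ by the set of $(P_g)\in\cP^G$ such that
\[
P_g\cap\bigcap_{s\in S}s^{-1}(P_{sg})\ne\varnothing\qquad(g\in G).
\]
This is an SFT for the shift $(hP)_g=P_{gh}$, and it contains all itineraries.
Choosing $x_g$ in the displayed intersection proves Lemma \ref{lem:trace}, with
$S$ depending on $r$. The proof of Theorem \ref{thm:A} then applies with $gx$
in place of $f^i(x)$. So the action is a factor of the limit of an inverse
sequence of $G$-SFTs with surjective bonding maps.

The order of the scales, on the other hand, is used: every row appended in the
Claim is finer than the row being traced. Our argument therefore does not
settle \cite[Question 5.1]{Peng}, which asks for a zero-dimensional extension
with shadowing when $X$ is not metrizable.

\end{document}
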